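# The sample complexity of Bayesian network structure learning via local Markov boundary search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations are needed to recover a binary Bayesian network under the entropy conditions of Gao and Aragam (2021). Let $d$ be the number of nodes, $M$ the size of the largest ancestral Markov boundary, $\gamma$ the margin in the conditions, and $\epsilon$ the error probability. Their theorem states that $O(d^2r\log^3d/(\gamma^2\epsilon))$ observations suffice for a graph of depth $r$ when $M\lesssim\log d$. Its proof uses a conditional independence that the stated hypotheses do not imply, and we give a six-node network on which its algorithm fails. When the margin is measured as that algorithm measures it, we show that the minimax sample size has order
$$\frac{2^M}{\gamma\log\big(2+2^M/\log(d/\epsilon)\big)}+\frac{\log(d/\epsilon)}{\gamma^2},$$
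and that it is attained in polynomial time, with no logarithmic restriction on $M$. Under the hypotheses as originally stated, a different algorithm attains this rate up to a factor $O(M^2)$ in the first term. A nearly identical bound holds without the condition that makes greedy search succeed.

## 1 Introduction

The directed acyclic graph (DAG) of a Bayesian network can be recovered from observational data only under an identifiability assumption. Gao and Aragam (2021), cited below as [GA], proposed one that needs neither faithfulness nor a parametric model. Given the earlier layers of the graph, each later node should have larger entropy than some ancestor on which it depends. They combined this with a greedy search for Markov boundaries. Their main theorem [GA, Theorem 5.1] states that
$$n\gtrsim \frac{d^2r\log^3d}{\gamma^2\epsilon}\tag{1}$$
observations suffice when $M\lesssim\log d$. They asked for lower bounds, and whether the restriction on $M$ can be relaxed. This paper answers both questions.

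### 1.1 Contributions

1. *The optimal rate* (Theorems 5.1 and 5.2). We determine the sample complexity up to universal constants, jointly in $d,M,\gamma,\epsilon$, when the dependence margin is measured as in the algorithm of [GA]. For a Markov chain, the factor $d^3\log^3d/\epsilon$ in (1) becomes $\log(d/\epsilon)$. A sample size polynomial in $d$ requires $M=O(\log d)$.
2. *A correction* (Proposition 3.2). The algorithm of [GA] tests for dependence given a Markov boundary, while its hypothesis guarantees dependence given a whole ancestral set. We show that the algorithm can be inconsistent for this reason.
3. *The original hypotheses* (Theorem 5.3(a)). With a new test, $O(M2^M/\gamma+\log(d/\epsilon)/\gamma^2)$ observations suffice under exactly the hypotheses of [GA]. This test searches over $d^{O(M)}$ sets.
4. *No greedy condition* (Theorem 5.3(b)). Without the condition for greedy search, the bound in [GA, Appendix C.5] grows like $2^d$. We show that for small Markov boundaries the dependence on $d$ is still logarithmic.

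### 1.2 Related work

Optimal rates for structure learning are known for equal-variance Gaussian DAGs (Gao, Tai and Aragam, 2022). They are also known for equivalence classes of strongly tree-faithful poly-forests, including binary ones (Gao, Wang and Aragam, 2025). Neither setting contains the model studied here. Ghoshal and Honorio (2017) prove lower bounds for general networks, but these are polynomial in the in-degree. We know of no earlier improvement of (1), and no lower bound under its hypotheses.

The logarithmic saving in entropy estimation is due to Valiant and Valiant (2011). We follow the method of Wu and Yang (2016) and Jiao et al. (2015), which uses polynomial approximation for upper bounds and moment matching for lower bounds. Our estimator corrects the digamma estimator of Grassberger (1988), and our moment-matching measures adapt a construction of Špalek (2008).

The layerwise algorithm is from [GA], and the forward search is from Tsamardinos et al. (2003). Our way of reusing data during that search borrows the sparse vector idea from adaptive data analysis (Dwork et al., 2015). The new test is a predictive likelihood ratio in the style of Wasserman et al. (2020), built from the predictor of Krichevsky and Trofimov (1981).

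## 2 Preliminaries

**Notation.** Logarithms are natural unless a base is shown. The letters $c,C$ denote positive universal constants, which are also hidden by $\lesssim$, $\gtrsim$ and $\asymp$. Throughout, $1\le M\le d$, $0<\gamma\le1$ and $0<\epsilon\le1/10$. We write
$$K=2^M,\qquad u=\log(d/\epsilon),\qquad \mathsf N=\frac{K}{\gamma\log(2+K/u)}+\frac u{\gamma^2}.$$
Algorithms are given $M,\gamma,\epsilon$.

A *Poisson sample of size $n$* consists of a Poisson$(n)$ number of independent observations. From $Cn$ observations one can extract a bounded number of independent Poisson samples of size $n$, except with probability $e^{-n}$. We use this freely in upper bounds.

**Graphical models.** Let $P$ be a strictly positive distribution of binary variables $X_1,\dots,X_d$, and let $G$ be a minimal I-map of $P$ on $V=[d]$. Thus $P$ factorizes over $G$, and this fails if any edge is deleted.

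The layer $L_1$ consists of the sources of $G$. The layer $L_{j+1}$ consists of the sources left after removing $A_j=L_1\cup\dots\cup L_j$, with $A_0=\emptyset$. For $k\notin A_j$, the Markov boundary $m_{jk}$ is the smallest $S\subseteq A_j$ such that $X_k$ is independent of $X_{A_j}$ given $X_S$. It is unique by positivity. The nodes of $L_{j+1}$ are independent given $X_{A_j}$, and $m_{jk}=\mathrm{pa}(k)$ for $k\in L_{j+1}$. In entropies and mutual informations we abbreviate $X_S$ to $S$.

## 3 Identifiability with a margin

### 3.1 Conditions

**Condition 1.** For every $j\ge0$ and $k\notin A_{j+1}$, some ancestor $i\in L_{j+1}$ of $k$ satisfies

- (C1) $H(X_k\mid A_j)-H(X_i\mid A_j)\ge\gamma$;
- (C2) $I(X_k;X_i\mid A_j)\ge\gamma$.

We call $i$ an *important ancestor* of $k$.

**Condition 2.** For every $j$, every $k\notin A_j$ and every $T\subsetneq m_{jk}$,

- (P1) $I(X_k;X_a\mid T)\ge\gamma$ for all $a\in m_{jk}\setminus T$;
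- (P2) $\max_{a\in m_{jk}\setminus T}I(X_k;X_a\mid T)\ge I(X_k;X_b\mid T)+\gamma$ for all $b\in A_j\setminus m_{jk}$.

Let $\mathcal P(d,M,\gamma)$ be the class of pairs $(P,G)$ that satisfy both conditions and have $|m_{jk}|\le M$ for all $j,k$. The hypotheses of [GA, Theorem 5.1] place $(P,G)$ in this class with $\gamma=2\Delta^*_{\omega,\kappa}$, in their notation.

Let $\mathcal P_{\rm loc}(d,M,\gamma)$ be defined in the same way, with (C2) replaced by

- (C2′) $I(X_k;X_i\mid m_{jk})\ge\gamma$.

This is the quantity that their algorithm estimates. We have $\mathcal P_{\rm loc}\subseteq\mathcal P$, because
$$I(X_k;X_i\mid m_{jk})=H(X_k\mid A_j)-H(X_k\mid m_{jk},X_i)\le I(X_k;X_i\mid A_j).\tag{2}$$

The proof in [GA, Appendix E.3] treats (2) as an equality. Equality does hold under faithfulness. Indeed, let $F$ consist of $k$ and its ancestors outside $A_j$. The law of $X_F$ given $X_{A_j}$ depends only on the parents of $F$ in $A_j$, and faithfulness puts all of these in $m_{jk}$.

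When Condition 2 is dropped, we use the edge-strength condition of [GA, Appendix C.5].

**Condition 3.** $I(X_k;X_a\mid A_j\setminus\{a\})\ge\gamma$ for all $j$, $k\in L_{j+1}$ and $a\in\mathrm{pa}(k)$.

### 3.2 Algorithmic interpretation

All our procedures follow the testing and masking scheme of [GA].

> **Algorithm 1.** Set $A=\emptyset$. While $A\ne V$:
> 1. For each $k\notin A$, compute a set $\hat m_k\subseteq A$ of size at most $M$ and an estimate $\hat h_k$ of $H(X_k\mid A)$.
> 2. Visit the nodes outside $A$ in increasing order of $\hat h_k$. Accept $k$ unless a node $i$ accepted earlier in this round *masks* it, according to a test specified in Section 5.1.
> 3. Give each accepted $k$ the parents $\hat m_k$, and add the accepted nodes to $A$.

**Lemma 3.1.** *Under Condition 1, Algorithm 1 returns $G$ if the following hold for every $j$ when $A=A_j$:*

1. *$|\hat h_k-H(X_k\mid A_j)|<\gamma/2$ for all $k\notin A_j$;*
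2. *$\hat m_k=\mathrm{pa}(k)$ for all $k\in L_{j+1}$;*
3. *no node of $L_{j+1}$ masks another, and each $k\notin A_{j+1}$ is masked by an important ancestor.*

*Proof.* Suppose $A=A_j$ and all nodes visited so far were classified correctly. A node of $L_{j+1}$ is then accepted. Any other node is visited after its important ancestors, so it is masked. Hence the round accepts exactly $L_{j+1}$, with the right parents. Induction on $j$ finishes the proof. ∎

The third requirement can fail for the test of [GA], because (2) can be strict.

**Proposition 3.2.** *For some $\gamma>0$ there is a pair in $\mathcal P(6,3,\gamma)$ on which [GA, Algorithm 3], with any fixed positive thresholds allowed by [GA, Theorem 5.1], returns a wrong graph with probability tending to one as $n\to\infty$.*

The example is given in Appendix B.

## 4 Local Markov boundary search

We begin with conditional entropy. Let $Y$ be binary and $Z$ discrete. For a Poisson sample $(Y_t,Z_t)$ of size $n$, define the unobservable average
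$$\ell(Y\mid Z)=\frac1n\sum_t\log\frac1{P(Y_t\mid Z_t)}.$$
Since $\mathbb E[1/P(Y\mid Z)]\le2$, Bernstein's inequality shows that for $v\ge1$, with probability at least $1-e^{-v}$,
$$|\ell(Y\mid Z)-H(Y\mid Z)|\le C\big(\sqrt{v/n}+v/n\big).\tag{3}$$

**Proposition 4.1.** *Suppose $Z$ takes at most $2K$ values. For every $v\ge1$ there is an estimator $\hat H(Y\mid Z)$, computable in polynomial time, such that with probability at least $1-e^{-v}$,*
$$|\hat H(Y\mid Z)-\ell(Y\mid Z)|\le\frac Cn\Big(\frac K{\log(2+K/v)}+v\Big).$$

The number of values of $Z$ therefore enters only a term of order $1/n$. The next two results find the boundaries.

**Proposition 4.2.** *Assume Condition 2 and $|m_{jk}|\le M$. Given $k$, $A_j$ and $C\mathsf N$ observations, a polynomial-time forward search returns $m_{jk}$ with probability at least $1-e^{-5u}$.*

**Proposition 4.3.** *Assume Condition 3 and $|m_{jk}|\le M$. Given $k$, $A_j$ and*
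$$C\Big(\frac{K+Mu\log(4/\gamma)}\gamma+\frac u{\gamma^2}\Big)$$
*observations, a search over sets of size at most $M$ returns $\hat h_k,\hat m_k$ that meet the first two requirements of Lemma 3.1 for $k$, with probability at least $1-e^{-5u}$.*

The proofs are in Appendices C and D.

## 5 Learning DAGs

### 5.1 Algorithm

It remains to specify when $i$ masks $k$.

**The local test.** Node $i$ masks $k$ if $\hat H(X_k\mid\hat m_k)-\hat H(X_k\mid\hat m_k\cup\{i\})\ge\gamma/2$. This is the test of [GA], with our estimator.

**The likelihood test.** Under (C2) alone, the dependence of $X_k$ on $X_i$ may involve variables of $A_j$ outside $m_{jk}$. However, $P(X_k\mid X_{A_j},X_i)$ can be computed from at most $M+1$ small conditional probability tables. We learn those tables.

Take two fresh Poisson samples of size $n$, and read the first and then the second. Define
$$\hat P_t(x_a\mid x_S)=\frac{N_t(x_a,x_S)+1/2}{N_t(x_S)+1},$$
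where $N_t$ counts occurrences before observation $t$. For $S\subseteq V\setminus\{k\}$ with $|S|\le M$, put $F=S\setminus(A\cup\{i\})$ and
$$Q_t^S(x_F,x_k\mid x_A,x_i)=\hat P_t(x_k\mid x_S)\prod_{a\in F}\hat P_t(x_a\mid x_{\hat m_a}).\tag{4}$$
Summing over $x_F$ gives a prediction $Q^S_t(x_k\mid x_A,x_i)$. Node $i$ masks $k$ if
$$\max_S\ \sum_{t\text{ in the second sample}}\log\frac{Q_t^S(X_k\mid X_A,X_i)}{\hat P_t(X_k\mid X_{\hat m_k})}\ \ge\ \frac{n\gamma}2,\tag{5}$$
where each summand is evaluated at observation $t$.

### 5.2 Main statistical guarantees

**Theorem 5.1.** *For $(P,G)\in\mathcal P_{\rm loc}(d,M,\gamma)$, Algorithm 1 with forward search and the local test recovers $G$ with probability at least $1-\epsilon$ from*
$$C\left(\frac{2^M}{\gamma\log\big(2+2^M/\log(d/\epsilon)\big)}+\frac{\log(d/\epsilon)}{\gamma^2}\right)=C\mathsf N$$
*observations. Its running time is polynomial in $d$ and the sample size.*

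**Theorem 5.2.** *There is a universal $c_0>0$ such that the following holds for $d\ge M+2$ and $\gamma\le c_0/M$. Any estimator with error probability at most $\epsilon$ throughout $\mathcal P_{\rm loc}(d,M,\gamma)$ needs at least $c\mathsf N$ observations. This remains true if Condition 3 is also imposed.*

Thus $\mathsf N$ is the minimax sample size for $\mathcal P_{\rm loc}$. Up to the value of $c_0$, Theorem 5.2 covers every margin at which a boundary of size $M$ can occur, since (P1) and the chain rule give
$$\gamma\,|m_{jk}|\le\log2.\tag{6}$$
In this range $\mathsf N\gtrsim2^M$. So no method can relax $M\lesssim\log d$ and keep a sample size polynomial in $d$.

**Theorem 5.3.** *Assume Condition 1 and $|m_{jk}|\le M$ for all $j,k$. Algorithm 1 with the likelihood test recovers $G$ with probability at least $1-\epsilon$ in each of the following cases.*

*(a) Condition 2 holds, forward search is used, and*
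$$n\ge C\Big(\frac{M2^M}\gamma+\frac{\log(d/\epsilon)}{\gamma^2}\Big).$$

*(b) Condition 3 holds, the search of Proposition 4.3 is used, and*
$$n\ge C\Big(\frac{M2^M+M\log(d/\epsilon)\log(4/\gamma)}\gamma+\frac{\log(d/\epsilon)}{\gamma^2}\Big).$$

*The running time is $d^{O(M)}\,\mathrm{poly}(n)$.*

Part (a) covers all of $\mathcal P$. By Theorem 5.2, its second term is optimal and its first is optimal up to $O(M^2)$. Even at $M=\log_2d$, it replaces (1) by $d\log d/\gamma+\log(d/\epsilon)/\gamma^2$. For $\gamma\le c_0/M$, part (b) loses at most a further factor $O(\log 2M)$, in the term $\log(d/\epsilon)/\gamma^2$.

The upper bounds are proved in Appendix E and the lower bound in Appendix F.

## 6 Conclusion

Under the entropy conditions of [GA], the required sample size is logarithmic in the number of nodes, exponential in the size of the ancestral Markov boundaries, and independent of the depth. For $\mathcal P_{\rm loc}$ we have found its exact order and attained it efficiently. For the larger class $\mathcal P$, we have not closed the factor $M^2$ in the exponential term, and we do not know whether polynomial time is possible when $M$ grows.

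## A Preliminary bounds

We use four standard facts. Here $\mathrm{kl}$ is the binary relative entropy and $v\ge1$.

**(F1) Bernstein's inequality.** Suppose independent variables satisfy $\mathbb E|\xi_t|^l\le l!\,\sigma^2b^{l-2}$ for all $l\ge2$. A sum of $n$ of them is within $C(\sigma\sqrt{nv}+bv)$ of its mean, except with probability $e^{-v}$. The same holds for a Poisson$(n)$ number of identically distributed terms.

**(F2) Chernoff's bound.** The mean $\hat\theta$ of $N$ independent Bernoulli$(\theta)$ variables satisfies $\Pr(N\,\mathrm{kl}(\hat\theta,\theta)>x)\le2e^{-x}$.

**(F3) Likelihood ratios.** Let $p_t$ be the true law of $Y_t$ given the past and some side information. Let $q_t$ be any law computed from the same information. Then $\sum_t\log(q_t(Y_t)/p_t(Y_t))\le v$, except with probability $e^{-v}$. This is Markov's inequality for the product of the ratios.

**(F4) Conditional probabilities.** Let $P,P'$ be laws of $(Y,Z)$ with $Y\in\{0,1\}$. Let $\theta,\theta'$ be the conditional probabilities of $Y=1$ given $Z$, chosen arbitrarily off the support. Then
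$$\mathbb E_P|\theta-\theta'|=\sum_z\big|P(1,z)(1-\theta'(z))-P(0,z)\theta'(z)\big|\le\|P-P'\|_1,$$
because each summand vanishes when $P$ is replaced by $P'$.

## B Proof of Proposition 3.2

Let $a,b$ be independent Bernoulli$(1/100)$ variables, with centered versions $\bar a,\bar b$. The other four variables take values $\pm1$. For a small $\rho>0$, let $x,y_+,y_-$ be independent given $(a,b)$, with
$$\mathbb E[x\mid a,b]=\tfrac34+\rho\bar a,\qquad \mathbb E[y_\pm\mid a,b]=\rho\bar a\pm\rho\bar b(1\mp\rho\bar a).$$
Put $\bar x=x-3/4$, and let $z$ have parents $x,y_+,y_-$, with
$$\mathbb E[z\mid x,y_+,y_-]=\tfrac12+\tfrac1{10}\big[(1+\bar x)y_++(1-\bar x)y_-\big].$$
The distribution is positive, and the layers are $\{a,b\}$, $\{x,y_+,y_-\}$ and $\{z\}$. Averaging over $y_\pm$ gives
$$\mathbb E[z\mid a,b,x]=\tfrac12+\tfrac\rho5\big[\bar a+\bar b(\bar x-\rho\bar a)\big].$$
Averaging further over either $x$ or $b$ leaves $\frac12+\rho\bar a/5$. Hence
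$$m_{1z}=\{a\},\qquad I(z;x\mid a,b)>0,\qquad I(z;x\mid a)=0.$$

We check that all margins are positive for small $\rho$.

*Condition 1.* For $j=0$, node $a$ is an important ancestor of all four non-sources. For $j=1$, node $x$ is an important ancestor of $z$. Indeed, as $\rho\to0$, the entropies of $x,z,y_\pm$ given $(a,b)$ tend to those of Bernoulli variables with parameters $1/8,1/4,1/2$.

*Condition 2 for $j=1$.* The nodes $x,z$ have boundary $\{a\}$ and are independent of $b$. Each $y_\pm$ has boundary $\{a,b\}$ and depends marginally on both $a$ and $b$. Since $a,b$ are independent, it also depends on each given the other.

*Condition 2 for $j=2$.* At $\rho=0$, all the informations in (P1) are positive except $I(z;x)$, and those involving $a$ or $b$ in (P2) vanish. By continuity, only $I(z;x)$ needs checking. It is positive for $\rho>0$, since $\mathbb E[z\mid x]=\frac12+\frac\rho5\mathbb E[\bar a\mid x]$.

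These checks also show that the graph is minimal. With consistent estimates, the algorithm of [GA] finds the first layer. In the next round it accepts $x$ first. Its estimate of $I(z;x\mid a)$ tends to zero, so $z$ is not masked and is accepted next, with the wrong parent set $\{a\}$. ∎

## C Proof of Proposition 4.1

For an integer $D\ge2$, let $\mathcal L(x)=\sum_{i=0}^D\binom Di(-x)^i/i!$ be the Laguerre polynomial. It satisfies $|\mathcal L(x)|\le e^{x/2}$ for $x\ge0$ (Szegő, 1975, (7.21.3)). Its first three terms show that $\mathcal L(-t)\ge(1+Dt/3)^2$ for $t\ge0$.

Define $r_1,\dots,r_D$ by the polynomial identity
$$\sum_{a=1}^Dr_a\frac{\lambda^a}{a!}=\int_0^\infty e^{-t}\frac\lambda{\lambda+t}\Big(1-\frac{\mathcal L(\lambda)}{\mathcal L(-t)}\Big)dt,$$
and set $r_a=0$ for $a>D$. The coefficient of $\lambda^a$ in $\lambda(\mathcal L(-t)-\mathcal L(\lambda))/(\lambda+t)$ is $(-1)^{a-1}\sum_{i\ge a}\binom Dit^{i-a}/i!$. Therefore
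$$|r_a|\le\sum_{i\ge a}\binom Di\frac{a!\,(i-a)!}{i!}\le2^D.$$
These constants are one-dimensional integrals that do not depend on the data. It suffices to compute them to accuracy $1/D$.

Let $\psi$ be the digamma function. Put $g(0)=0$ and $g(a)=a\psi(a)-r_a$ for $a\ge1$. Since $|\psi(a)-\log a|\le1/a$,
$$|g(a)-a\log a|\le1+2^D.\tag{7}$$

Let $N\sim\mathrm{Poisson}(\lambda)$. We have $\psi(N+1)=\psi(1)+\int_0^1(1-(1-x)^N)\,dx/x$. Taking expectations and using the usual formula for the exponential integral gives
$$\mathbb E\,\psi(N+1)=\psi(1)+\int_0^1\frac{1-e^{-\lambda x}}x\,dx=\log\lambda+e^{-\lambda}\int_0^\infty\frac{e^{-t}}{\lambda+t}dt.$$
As $\mathbb Eg(N)=\lambda\,\mathbb E\psi(N+1)-e^{-\lambda}\sum_ar_a\lambda^a/a!$, it follows that
$$|\mathbb Eg(N)-\lambda\log\lambda|=e^{-\lambda}|\mathcal L(\lambda)|\int_0^\infty\frac{\lambda e^{-t}\,dt}{(\lambda+t)\mathcal L(-t)}\le\frac3D.\tag{8}$$

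Let $N_z$ and $N_{zy}$ be the sample counts, and define
$$\hat H(Y\mid Z)=\frac1n\sum_z\big[g(N_z)-g(N_{z0})-g(N_{z1})\big].$$
Then $n(\hat H-\ell)=\sum_z\zeta_z$, where the variables
$$\zeta_z=g(N_z)-\sum_yg(N_{zy})+\sum_yN_{zy}\log P(y\mid z)$$
are independent. By (8), $|\mathbb E\zeta_z|\le9/D$. By (7), $\zeta_z=-N_z\mathrm{kl}(\hat\theta_z,\theta_z)+O(2^D)$, where $\hat\theta_z,\theta_z$ are the empirical and true conditional probabilities. So (F1) and (F2) give, except with probability $e^{-v}$,
$$n|\hat H-\ell|\lesssim K/D+2^D\big(\sqrt{Kv}+v\big).$$

Choose $D=\max\{2,\lfloor\frac14\log_2(K/v)\rfloor\}$. If $K/v\ge2^8$, the right side is $O(K/\log(K/v))$. Otherwise it is $O(v)$. ∎

## D Proofs for Markov boundary search

Fix $j,k$, and write $Y=X_k$ and $A=A_j$.

### D.1 Proof of Proposition 4.2

Forward search starts from $T=\emptyset$ and scores each $a\in A\setminus T$ by an estimate of $I(Y;X_a\mid T)$. It adds the best candidate, breaking ties by index. It stops when the best score is below $\gamma/2$ or when $|T|=M$. If all scores it uses are accurate to $\gamma/5$, Condition 2 shows that it adds only members of $m_{jk}$ and stops exactly at $m_{jk}$.

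Let $\mathcal S$ consist of the sets $T$ and $T\cup\{a\}$, for $T\subseteq m_{jk}$ and $a\in A$. Then $|\mathcal S|\le2dK$. Apply (3) and Proposition 4.1 to all these sets with $v=10(u+M)$. We have $\log(2+K/v)\asymp\log(2+K/u)$: either $v\le20u$, or both sides have order $M$. Hence $C(\mathsf N+M/\gamma^2)$ observations suffice.

This proves the proposition unless
$$M>u,\qquad \gamma<M^2/K,\qquad M\text{ exceeds a large constant}.\tag{9}$$
Assume (9). Let $n$ be a large multiple of $\mathsf N$, so that $n\ge K^2/M^4$. Note that $|\mathcal S|\le e^{2M}$. We remove the term $M/\gamma^2$ by showing that the variances along a search path have a bounded sum, and drawing fresh data in proportion to them.

*Step 1: variances along a path.* Put $W_S=-\log P(Y\mid X_S)$. For any chain $T_0\subset T_1\subset\cdots$,
$$\sum_t\mathbb E(W_{T_t}-W_{T_{t+1}})^2\le16.\tag{10}$$
To see this, fix $y$ and put $p=P(y\mid X_{T_t})$ and $p'=P(y\mid X_{T_{t+1}})$. The inequality $\log^2x\le(x-1)^2/x$ gives $p'\log^2(p'/p)\le4(\sqrt{p'}-\sqrt p)^2/\sqrt p$. Since $\mathbb E[p'\mid X_{T_t}]=p$, the right side has mean $8\,\mathbb E(\sqrt p-\sqrt{p'})$. Summing over $t$ and $y$ proves (10).

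*Step 2: approximating $W_S$.* Let $\hat P$ be the empirical law of a first sample of size $n$, and set
$$f_S=-\log\max\{\hat P(Y\mid X_S),M^{-5}\}.$$
By Hoeffding's inequality and a union bound over events, the empirical laws of $(Y,X_S)$, $S\in\mathcal S$, all have $\ell_1$ error at most $C\sqrt{K/n}\le CM^2K^{-1/2}$, except with probability $e^{-K}$. Condition on such a sample.

Truncating the true conditional probability at $M^{-5}$ changes $W_S$ by at most $2M^{-5}$ in mean square. The truncated logarithm is $M^5$-Lipschitz. So (F4) gives $\mathbb E(W_S-f_S)^2\le M^{-4}$ for all $S\in\mathcal S$.

Define the *level* $s(T,a)$ as the least power of two that is at least $\mathbb E_{\hat P}(f_T-f_{T\cup\{a\}})^2+2/M$. For $T\subseteq m_{jk}$,
$$\mathbb E(f_T-f_{T\cup\{a\}})^2+\frac1M\le s(T,a)\lesssim\mathbb E(W_T-W_{T\cup\{a\}})^2+\frac1M.\tag{11}$$
In particular, these levels lie in $[1/M,C]$.

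*Step 3: the remaining bias.* Put $b_S=H(Y\mid S)-\mathbb Ef_S$. On a second, Poisson sample of size $n$, estimate it by $\hat b_S=\hat H(Y\mid S)-n^{-1}\sum_tf_S$. By Cauchy–Schwarz, for $l\ge2$,
$$\mathbb E|W_S-f_S|^l\le M^{-2}(Cl\log M)^{l-1}\le l!\,M^{-1}(C'\log M)^{l-2}.$$
Apply (F1) and Proposition 4.1 with $v=20M$. Except with probability $e^{-10u}$, all $S\in\mathcal S$ satisfy
$$|\hat b_S-b_S|\le C\Big(\frac K{Mn}+\frac1{\sqrt n}+\frac{M\log M}n\Big)\le\frac\gamma{100}.$$
Condition on this event too.

*Step 4: the search.* For each level $s\in[1/M,C]$, keep a batch of $\lceil C_1su/\gamma^2\rceil$ fresh observations. Score $a$ by $\hat b_T-\hat b_{T\cup\{a\}}$ plus the mean of $f_T-f_{T\cup\{a\}}$ over the batch of level $s(T,a)$. After adding a node, replace only the batch that scored that node. Abort if a level outside this range occurs.

For the analysis, draw $M+1$ batches for each level in advance. Fix one of them, of level $s$. Consider an auxiliary run that agrees with the real run until this batch becomes current, and afterwards ignores all candidates of level $s$. The auxiliary run never reads the batch. Moreover, it visits every state at which the real run reads the batch, because the two runs agree until a candidate of level $s$ wins.

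We may therefore condition on the auxiliary run and apply (F1) at each of its states $T\subseteq m_{jk}$. By (11), each batch mean has error at most
$$C\big(\gamma/\sqrt{C_1}+\gamma^2M\log M/C_1\big)\le\gamma/10,$$
except with probability $e^{-20u}$. There are $O(M^3d)=O(d^4)$ combinations of batch, state and candidate. A union bound and induction along the real run show that all its scores are accurate to $\gamma/5$, except with probability $e^{-10u}$.

On this event, (10) and (11) show that the levels of the replaced batches sum to $O(1)$. So do the levels of the initial batches. Drawing batches only when needed therefore uses $O(u/\gamma^2)$ observations, and we abort if this budget is exceeded. ∎

### D.2 Proof of Proposition 4.3

Use a Poisson sample, and write $\ell_S=\ell(Y\mid S)$. Let $\hat h_k$ be the minimum of $\hat H(Y\mid S)$ over $S\subseteq A$ with $|S|\le M$. Let $\hat m_k$ be a smallest such set with $\hat H(Y\mid S)\le\hat h_k+\gamma/16$.

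There are at most $d^M$ candidate sets. By Proposition 4.1 and (F3) with $v=20Mu$, all of them satisfy
$$|\hat H(Y\mid S)-\ell_S|\le\gamma/100,\qquad \ell_S\ge\ell_A-\gamma/100,$$
except with probability $e^{-10u}$. Since $\ell_{m_{jk}}=\ell_A$, we get $|\hat h_k-\ell_A|\le\gamma/50$. The first requirement follows from (3) with $v=10u$.

Now let $k\in L_{j+1}$. The set $\mathrm{pa}(k)$ passes the threshold. It suffices to show that $\ell_S-\ell_A>\gamma/8$ for every candidate $S$ that omits a parent.

For such $S$, put $\xi=\log(P(Y\mid X_A)/P(Y\mid X_S))$ and $\varphi(x)=e^{-x}-1+x$. Since $\mathbb Ee^{-\xi}=1$, Condition 3 gives $\mathbb E\varphi(\xi)=\mathbb E\xi\ge\gamma$. Set $b=\log(4/\gamma)$ and $\lambda=1/(4+2b)$. From $\mathbb Ee^\xi\le2$ we get $\mathbb E(\xi-b)_+\le\gamma/2$.

For $x\le b$ we have $\varphi(\lambda x)\le\lambda^2(1+b/2)\varphi(x)=\lambda\varphi(x)/4$. For $x\le0$ this follows from the power series, and for $x\ge0$ from $x^2/(2+x)\le\varphi(x)\le x^2/2$. Applying it to $\min(\xi,b)$ yields
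$$\mathbb Ee^{-\lambda\xi}-1\le-\lambda(\mathbb E\xi-\gamma/2)+\lambda\,\mathbb E\xi/4\le-\lambda\gamma/4.$$
Chernoff's bound for a Poisson sum gives $\Pr(\ell_S-\ell_A\le\gamma/8)\le e^{-n\lambda\gamma/8}\le e^{-20Mu}$. A union bound finishes the proof. ∎

## E Proofs of Theorems 5.1 and 5.3

We verify the requirements of Lemma 3.1. They concern the deterministic sets $A_j$, so the same data may be used in every round.

### E.1 Proof of Theorem 5.1

By Proposition 4.2, all boundaries are found, except with probability $d^2e^{-5u}$. Set $\hat h_k=\hat H(X_k\mid\hat m_k)$. Apply (3) and Proposition 4.1 with $v=10u$ to the at most $2d^3$ entropies $H(X_k\mid m_{jk})$ and $H(X_k\mid m_{jk}\cup\{i\})$. With total failure probability below $\epsilon$, all are estimated within $\gamma/10$.

The first two requirements follow. For the third, $I(X_k;X_i\mid m_{jk})$ is zero for distinct $i,k\in L_{j+1}$, and is at least $\gamma$ for the ancestor in (C2′). ∎

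### E.2 Proof of Theorem 5.3

**Lemma E.1.** *Fix $a$ and $S\not\ni a$ with $|S|\le M$. For $v\ge1$, except with probability $e^{-v}$,*
$$\sum_{t\text{ in the second sample}}\log\frac{P(X_a\mid X_S)}{\hat P_t(X_a\mid X_S)}\le C(K+v).$$

*Proof.* Consider the first $N$ visits to one value of $X_S$, with $N_1$ ones and $N_0$ zeros. By Stirling's formula, the product of the predictions is
$$\frac{\Gamma(N_0+\frac12)\Gamma(N_1+\frac12)}{\pi N!}\asymp\frac{\hat\theta^{N_1}(1-\hat\theta)^{N_0}}{\sqrt{N+1}}.$$
The log ratios over these visits therefore sum to $\frac12\log(N+1)-N\mathrm{kl}(\hat\theta,\theta)+O(1)$.

Let $N_z'$ and $\hat\theta_z'$ refer to the first sample, and let $N_z$ count visits in both. By subtraction, the sum in the lemma is at most
$$\sum_z\Big(\frac12\log\frac{N_z+1}{N_z'+1}+N'_z\,\mathrm{kl}(\hat\theta'_z,\theta_z)+C\Big).$$
The summands are independent. Given $N_z$, the count $N_z'$ is Binomial$(N_z,1/2)$, so $\mathbb E[(N_z+1)/(N_z'+1)]\le2$. With (F2), this shows that each summand has a uniform exponential tail. Apply (F1). ∎

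In case (a), (6) allows us to replace $M$ by $\min(M,\lceil1/\gamma\rceil)$. So in both cases we may assume
$$n\gamma\ge CM(K+u),\qquad n\gamma^2\ge Cu.\tag{12}$$
Compute $\hat h_k,\hat m_k$ on separate data, as in Section E.1 for (a) and by Proposition 4.3 for (b). Condition on an outcome for which the first two requirements of Lemma 3.1 hold. Fix $j$, and put $A=A_j$ and $Z=(X_A,X_i)$.

*Distinct $i,k\in L_{j+1}$.* Here $P(X_k\mid Z)=P(X_k\mid X_{\hat m_k})$. Apply (F3) to each of the at most $d^M$ numerators in (5), and Lemma E.1 to the denominator. The statistic is at most $C(K+Mu)<n\gamma/2$, except with probability $e^{-5u}$.

*A node $k\notin A_{j+1}$ and an important ancestor $i$.* Take $S=m_{j+1,k}$. Then $F\subseteq L_{j+1}\setminus\{i\}$, so
$$P(x_F,x_k\mid Z)=P(x_k\mid x_S)\prod_{a\in F}P(x_a\mid x_{\hat m_a}).$$
This is the factorization used in (4). The summand in (5) equals
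$$\log\frac{P(X_k\mid Z)}{P(X_k\mid X_A)}+\log\frac{P(X_k\mid X_A)}{\hat P_t(X_k\mid X_{\hat m_k})}+\log\frac{P(X_F\mid X_k,Z)}{Q^S_t(X_F\mid X_k,Z)}-\log\frac{P(X_F,X_k\mid Z)}{Q^S_t(X_F,X_k\mid Z)}.$$
Except with probability $e^{-5u}$, the four logarithms have the following sums over the second sample:

- the first is at least $n\gamma-C(\sqrt{nu}+u)$, by (C2) and (3);
- the second and third are each at least $-Cu$, by (F3);
- the fourth is at most $C(M+1)(K+u)$, by Lemma E.1.

By (12), the statistic is at least $n\gamma/2$. A union bound over $(j,k,i)$ completes the proof. ∎

## F Proof of Theorem 5.2

Call a pair *admissible* if it belongs to $\mathcal P_{\rm loc}$ with parameters $M,\gamma$ and satisfies Condition 3. We prove the two terms of $\mathsf N$ separately.

### F.1 Reduction to one block

**Lemma F.1.** *Let $g\le d$ and $w=\log(\lfloor d/g\rfloor/\epsilon)$. Suppose that under some prior on admissible $g$-node pairs, every estimator based on $n$ observations errs with probability at least $\frac14e^{-w/20}$. Then every estimator based on $n$ observations errs with probability greater than $\epsilon$ on some admissible $d$-node pair.*

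*Proof.* Draw $\lfloor d/g\rfloor$ independent blocks from the prior, and add isolated nodes. The union is admissible: boundaries are unchanged, and (P2) for a node in another block follows from (P1). The posterior is a product over blocks, so the best success probability is the product of those for the blocks. Since $w\ge\log10$, we have $\frac14e^{-w/20}\ge2e^{-w}$. The error is therefore at least $1-e^{-2\epsilon}>\epsilon$. ∎

### F.2 The term $u/\gamma^2$

Give the outcomes $11,10,01,00$ the probabilities
$$\tfrac18,\qquad\tfrac18\mp\gamma,\qquad\tfrac18\pm\gamma,\qquad\tfrac58.$$
For small $\gamma$, the mutual information is bounded below and the marginal entropies differ by at least $\gamma$. So the two signs give admissible pairs with opposite edges.

Their relative entropy is $O(\gamma^2)$. By the Bretagnolle–Huber inequality, any test has average error at least $\frac14e^{-Cn\gamma^2}$. Lemma F.1 with $g=2$ gives $n\gtrsim u/\gamma^2$.

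### F.3 A reference distribution

For the first term, we build a block in which the direction of one edge depends on about $K$ small probabilities. The rest of the distribution supplies the margins. We construct that part first.

Take $g=M+2$ and $w$ as in Lemma F.1. Then $w\le u\le w+\log(2M+4)$. Hence $\log(2+K/w)\asymp\log(2+K/u)$, since either $u\le2w$ or both sides have order $M$.

We may assume that $\gamma\ge1/K$ and that $K/w$ exceeds a large constant, because otherwise $\mathsf N\lesssim u/\gamma^2$. Below, $o(1)$ refers to $K/w\to\infty$. Put
$$D=\lceil4\log(K/w)\rceil,\qquad s=\lceil6\log_2D\rceil,\qquad p=s+2,\qquad q=M+1-p.$$
Then $D$ and $q$ are large, $q\ge M/2$, $p\le7\log_2q$ and $2^q\asymp K/D^6$.

**Lemma F.2.** *Let $P,P_0$ be laws of $(Y,Z)$ with $Y$ binary. If the conditional probabilities of $Y$ given $Z$ under $P_0$ lie in $[1/4,3/4]$, then $|H_P(Y\mid Z)-H_{P_0}(Y\mid Z)|\lesssim\|P-P_0\|_1$.*

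*Proof.* Define the conditional probability $\theta_0$ to be $1/2$ off the support of $P_0$. We have
$$H_P(Y\mid Z)=-\mathbb E_P\log P_0(Y\mid Z)-\mathbb E_P\,\mathrm{kl}(\theta,\theta_0).$$
The logarithm is bounded, and $\mathrm{kl}(\theta,\theta_0)\le6|\theta-\theta_0|$. Apply (F4). ∎

Set $\beta=q^{-1/20}$ and $\alpha_k=\frac1{100}\big(1+(p-1-k)_+/p\big)$. Define laws on $\{\pm1\}^p$ by
$$\pi^\beta(y)=2^{-p}\Big(1+\beta\sum_{k<l}y_ky_l\Big),\qquad \pi_i(y)=2^{-p}\prod_{k=1}^p(1+\alpha_k\sigma_{ki}y_k)\quad(1\le i\le q).$$
Choose the signs $\sigma_{ki}$ so that
$$\Big|\frac{2^p}q\sum_i\pi_i(y)-1\Big|\le q^{-1/5}\quad\text{for all }y.\tag{13}$$
Such signs exist. For random signs, the variables $2^p\pi_i(y)$ are independent across $i$, have mean one, and are at most $1.02^p\le q^{1/4}$. By Hoeffding's inequality, (13) fails with probability at most $2q^7e^{-2q^{1/10}}<1$.

Under the reference law $P_0$, let $U_1,\dots,U_q$ be independent Bernoulli$(1/(20q))$ variables. Write $|U|=\sum_iU_i$. Let $Y=(Y_1,\dots,Y_p)$ have law $\pi_i$ if $U$ is the $i$th unit vector, and law $\pi^\beta$ if $|U|\ne1$. All conditional probabilities of $Y_k$ given other coordinates lie in $[1/4,3/4]$.

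**Lemma F.3.** *Let $X$ be any coordinate of $(U,Y)$ other than $Y_k$, and let $T$ be any set of the remaining coordinates. Under $P_0$, $I(Y_k;X\mid T)\gtrsim1/q$.*

*Proof.* Write $T=(U_R,Y_F)$, and let $E=\{U_R=0\}$. This event has probability at least $19/20$.

*Case $X=U_i$.* For each $y_F$, (13) and the definition of $\pi^\beta$ give
$$P_0(|U|=1,Y_F=y_F)\le\tfrac1{10}2^{-|F|},\qquad P_0(U=0,Y_F=y_F)\ge\tfrac122^{-|F|}.$$
So given $E$ and $Y_F$, the event $|U|=1$ has probability at most $1/5$. Under $\pi^\beta$, the conditional mean of $Y_k$ is $O(\beta p)=o(1)$. Hence $|\mathbb E[Y_k\mid E,Y_F]|\le0.005$.

On the other hand, $|\mathbb E[Y_k\mid E,U_i=1]|\ge\frac{19}{20}\alpha_k\ge0.0095$. Write the mutual information as the mean relative entropy between the laws of $Y_k$ given $(T,U_i)$ and given $T$. Keep only the event $E\cap\{U_i=1\}$, whose probability has order $1/q$. Pinsker's and Jensen's inequalities give the claim.

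*Case $X=Y_l$.* First consider $\pi^{\beta'}$ with $\beta/2\le\beta'\le\beta$. Under this law, $\mathrm{Cov}(Y_k,Y_l\mid Y_F)=\beta'(1+o(1))-O(\beta^2p^2)\ge\beta/4$. By Pinsker's inequality, $I(Y_k;Y_l\mid Y_F)\gtrsim\beta^2$.

If $|R|\ge q^{4/5}$, the event $|U_R|\ge2$ has probability $\gtrsim q^{-2/5}$, and on it $Y\sim\pi^\beta$. The information is then $\gtrsim q^{-2/5}\beta^2=q^{-1/2}$.

If $|R|<q^{4/5}$, condition on $E$. The law of $Y$ is a mixture of $\pi^\beta$ and the average of the $\pi_i$, $i\notin R$. The latter has weight at most $1/20$, and by (13) it is within $O(q^{-1/5})$ of uniform in $\ell_1$. So the mixture is within $O(q^{-1/5})$ of some $\pi^{\beta'}$ as above. Lemma F.2 gives information at least $c\beta^2-Cq^{-1/5}\gtrsim q^{-1/10}$. ∎

### F.4 The block

Let $\tau=C_1\gamma$, where $C_1\ge1$ is a universal constant chosen in Section F.5. We choose $c_0$ afterwards, so that $\tau q$ is as small as needed. Call $z\in\{0,1\}^q$ *heavy* if $|z|\ge q/4$. Define a law $P$ on $1+q+p=M+2$ nodes as follows.

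- Draw $B\sim\mathrm{Bernoulli}(\tau)$.
- Draw the $U_i$ independently, with parameter $1/(20q)$ if $B=0$ and $1/2$ if $B=1$.
- If $U$ is not heavy, draw $Y$ as under $P_0$. If $U=z$ is heavy, draw $Y$ from a law $Q_z$ with $Q_z(-1,\dots,-1)\ge7/8$.

A fraction $1-o(1)$ of all $z$ are heavy. Since $\tau\ge4^{-q}$, each heavy $z$ has $P_0(U=z)\le q^{-q/4}\le\tau2^{-q}$. Extending $P_0$ by $B=0$, we obtain
$$\tau2^{-q}\le P(U=z)\le2\tau2^{-q}\quad(z\text{ heavy}),\qquad \|P-P_0\|_1\le4\tau.\tag{14}$$

Let $G_+$ have the edges $B\to U_i$, $U_i\to Y_k$, and $Y_l\to Y_k$ for $l<k$. Let $G_-$ be the same graph with the edge between $Y_{p-1}$ and $Y_p$ reversed. Define
$$\Gamma=H(Y_p\mid U,Y_{\le s})-H(Y_{p-1}\mid U,Y_{\le s}).$$

**Lemma F.4.** *Suppose all $Q_z$ are positive. If $\pm\Gamma\ge\gamma$, then $(P,G_\pm)$ is admissible.*

*Proof.* The law $P$ factorizes over both graphs. The layers are $\{B\}$, the set of all $U_i$, and then the $Y_k$ one at a time. By (14) and Lemmas F.2 and F.3,
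$$I(Y_k;X\mid T)\gtrsim1/q\quad(X\ne B),\qquad I(Y_k;B\mid T)\lesssim\tau,\tag{15}$$
for every set $T$ of other nodes, which in the first bound may include $B$.

Conditioning on $B=1$ moves the probability of $U_i=1$ from $o(1)$ to $1/2$. It moves that of $Y_k=1$ from at least $1/4-o(1)$ to at most $1/8+o(1)$. Hence
$$I(U_i;B)\gtrsim\tau,\qquad I(Y_k;B)\gtrsim\tau.\tag{16}$$

Also $Y$ is independent of $B$ given $U$. So all boundaries in $A_1$ equal $\{B\}$, and all boundaries in $A_j$ for $j\ge2$ equal $A_j\setminus\{B\}$. Their size is at most $q+p-1=M$. For $C_1$ large and $\tau q$ small, (15) and (16) give minimality, Conditions 2 and 3, and (C2′) for every ancestor in the relevant layer.

It remains to check (C1). Write $h$ for the binary entropy.

- For the first layer, $P(U_i=1)\in[1/(20q),o(1)]$ and $\tau\le1/(40q)$. So $H(U_i)-H(B)\ge1/(40q)$, while $H(Y_k)-H(B)\gtrsim1$.
- For the second layer, $H(U_i\mid B)=o(1)$ and $H(Y_k\mid B)\gtrsim1$.
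- For $l\le p-2$ and $k>l$, exchangeability of $\pi^\beta$ gives, under $P_0$,
$$H(Y_k\mid U,Y_{<l})-H(Y_l\mid U,Y_{<l})=P_0(|U|=1)\Big[h\big(\tfrac{1+\alpha_k}2\big)-h\big(\tfrac{1+\alpha_l}2\big)\Big]\gtrsim\frac1p.$$
Passing to $P$ changes this by $O(\tau)$.
- For the last pair, (C1) is the hypothesis $\pm\Gamma\ge\gamma$. ∎

### F.5 Two priors

Put $\Phi(x)=(x+1)\log(x+1)-x\log x$.

**Lemma F.5.** *There are probability measures $\nu_0,\nu_1$ on $[0,D^2]$ that have means $O(1)$, have equal moments up to order $D$, and satisfy $\int\Phi\,d\nu_1-\int\Phi\,d\nu_0\gtrsim1$.*

*Proof.* Let $\mathcal X=\{2,3\}\cup\{1^2,\dots,D^2\}$, and define
$$\omega_x=\prod_{y\in\mathcal X\setminus\{x\}}\frac y{y-x},\qquad \mu=\delta_0-\sum_{x\in\mathcal X}\omega_x\delta_x.$$
By Lagrange interpolation, $\mu$ annihilates polynomials of degree at most $D+1$. The weights $\omega_2,\omega_3$ are bounded by convergent products, and
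$$|\omega_{i^2}|=\frac{2\,(D!)^2}{(D-i)!\,(D+i)!}\cdot\frac6{|i^2-2|\,|i^2-3|}\lesssim i^{-4}.$$
So $\mu=Z(\nu_0-\nu_1)$, where $1\le Z\le C$ and $\nu_0,\nu_1$ are probability measures with bounded means.

For $t>0$, let $f$ be the interpolating polynomial of $t/(x+t)$ on $\mathcal X$. Comparing zeros and the value at $x=-t$ gives $1-(x+t)f(x)/t=\prod_{y\in\mathcal X}(y-x)/(y+t)$. At $x=0$ this reads
$$\int\frac t{x+t}\,d\mu(x)=\prod_{y\in\mathcal X}\frac y{y+t}.$$
Finally, $\Phi(x)=\int_0^\infty\frac x{x+t}\min(1,1/t)\,dt$. Keeping only $t\le1$, we get $-\int\Phi\,d\mu\ge\prod_{y\in\mathcal X}y/(y+1)\gtrsim1$. ∎

We now draw the laws $Q_z$ independently for heavy $z$. Let $J=2^s-1$, and let $\kappa>0$ be a small universal constant. For each of the $J$ vectors $a\in\{\pm1\}^s$ other than $(-1,\dots,-1)$, draw independent variables $x_a,y_a$. Under the prior $+$, take $x_a\sim\nu_0$ and $y_a\sim\nu_1$. Under the prior $-$, exchange the two measures. Set
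$$Q_z(a,1,-1)=\frac{\kappa x_a}J,\qquad Q_z(a,-1,1)=\frac{\kappa y_a}J,\qquad Q_z(a,-1,-1)=\frac\kappa J.$$
Let $\Sigma$ be the total mass assigned in this way. If $\Sigma\le1/10$, put the remaining mass on $(-1,\dots,-1)$. Otherwise let $Q_z$ be the point mass there.

Choose $\kappa$ so that $\mathbb E\Sigma\le1/40$, however $\nu_0,\nu_1$ are assigned to the $2J$ variables. Each variable contributes at most $\theta_*=\kappa D^2/J\le1/20$ to $\Sigma$. Since $J\ge D^6-1$, Hoeffding's inequality gives, for every such assignment,
$$\Pr(\Sigma>1/20)\le e^{-cJ/D^4}\le e^{-D}.\tag{17}$$

Write $\Gamma=\sum_zP(U=z)\Gamma_z$, where $\Gamma_z$ is the same entropy difference given $U=z$. If $z$ is not heavy, then $\Gamma_z=0$, because $\pi^\beta$ is exchangeable and $\alpha_{p-1}=\alpha_p$. If $z$ is heavy, direct calculation gives
$$\Gamma_z=\mathbf 1\{\Sigma\le1/10\}\,\frac\kappa J\sum_a\big(\Phi(y_a)-\Phi(x_a)\big).$$
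By Lemma F.5 and (17), under the prior $\pm$ we have $\pm\mathbb E\Gamma_z\ge c\kappa-\Phi(D^2)e^{-D}\gtrsim1$. The $\Gamma_z$ are independent and bounded in absolute value by $\log2$. By (14) and Hoeffding's inequality, for $C_1$ large enough,
$$\Pr(\pm\Gamma\ge2\gamma)\ge1-e^{-c2^q}.\tag{18}$$

### F.6 The priors are hard to distinguish

Let $n=\lfloor c_1K/(\tau D)\rfloor$ for a small constant $c_1$, and consider a Poisson sample of size $2n$. Group the observations by the value $z$ of $U$. Under each prior the groups are independent. The two priors differ only in the law of the $Y$-values in the heavy groups.

By (14), the size $N$ of a heavy group is Poisson with mean $\Lambda\le4n\tau2^{-q}$. Since $2^qJ\ge K/4$, we can choose $c_1$ so that $2\Lambda\theta_*\le D/e^2$.

Within one heavy group, pass from one prior to the other by changing the laws of the $2J$ variables one at a time. At each step, condition on the other variables. By (17), except with probability $e^{-D}$, the mass assigned without the current variable is at most $1/20$. In that case $Q_z=Q+\theta\Delta$. Here $Q$ is a fixed probability law, $\|\Delta\|_1=2$, and $\theta\in[0,\theta_*]$ is proportional to the current variable.

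Expand $(Q+\theta\Delta)^{\otimes N}$ in powers of $\theta$. The terms of degree at most $D$ have the same mean under $\nu_0$ and $\nu_1$. Since $\mathbb E\binom Nl=\Lambda^l/l!$, the step changes the law of the group in total variation by at most
$$e^{-D}+\sum_{l\ge D}\frac{(2\Lambda\theta_*)^l}{l!}\le3e^{-D}.$$
The two laws of the group are therefore at distance at most $6Je^{-D}\le e^{-D/2}\le(w/K)^2$.

Couple the at most $K$ groups independently. The two samples then coincide with probability at least
$$\big(1-(w/K)^2\big)^K\ge e^{-2w^2/K}\ge e^{-w/20}.$$
So if the sign of the prior is uniform, every estimator of it errs with probability at least $\frac12e^{-w/20}$.

Now condition each prior on the event in (18), and replace the Poisson sample by $n$ observations. This lowers the error bound by at most $e^{-c2^q}+e^{-cn}$. Both $2^q\asymp K/D^6$ and $n\gtrsim K/D$ exceed any fixed multiple of $w$ once $K/w$ is large. Hence the error remains at least $\frac13e^{-w/20}$.

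Finally, mix each $Q_z$ with a sufficiently small amount of the uniform law. The priors have finite support, so by continuity we still have $\pm\Gamma\ge\gamma$ and error at least $\frac14e^{-w/20}$. By Lemma F.4, this gives a prior on admissible pairs whose graph determines the sign. Lemma F.1 shows that $n$ observations do not suffice. The required sample size is therefore
$$\gtrsim\frac K{\tau D}\asymp\frac K{\gamma\log(2+K/u)}.$$
Together with Section F.2, this proves Theorem 5.2. ∎
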